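\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{hyp}{Assumption}
\theoremstyle{definition}
\newtheorem{rmq}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\dd}{\mathrm d}
\newcommand{\na}{\nabla}
\newcommand{\Ent}{\operatorname{Ent}_\mu}
\newcommand{\1}{\mathbf 1}

\begin{document}

\title[Entropic convergence without multipliers]{Entropic convergence for the Langevin diffusion without multipliers.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cattiaux, Guillin, Monmarch\'e and Zhang proved that the kinetic Langevin diffusion relaxes exponentially fast in entropy when the Hessian of the potential grows at most like a power of the potential and the Gibbs measure satisfies a matching weighted logarithmic Sobolev inequality. We give a short proof of their theorem, with a better rate, which uses no modified entropy and no $\Gamma_2$ calculus. A linear identity writes the position gradient of the solution as an integral of its past velocity gradients. We apply it on a time window adapted to the energy, and the Cauchy--Schwarz inequality then bounds the time integral of the weighted Fisher information by the dissipated entropy.
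\end{abstract}

\maketitle

\noindent\textit{Key words:} Langevin diffusion, hypocoercivity, relative entropy, derivative formula, weighted logarithmic Sobolev inequality.

\section{Setting and main results.}

Consider a smooth potential $U:\R^d\to[1,\infty)$ with $e^{-U}$ integrable, the energy $H(x,y)=U(x)+\frac12|y|^2$, and the probability measure $\mu$ on $\R^{2d}$ with density proportional to $e^{-H}$. The Langevin diffusion is generated by
\[
L^*=y\cdot\na_x-(\na U(x)+y)\cdot\na_y+\Delta_y
\]
and leaves $\mu$ invariant. If its initial law is $f\mu$, its law at time $t$ is $f_t\mu$, where $f_t=P_tf$ and $(P_t)$ is the Markov semigroup generated by
\[
L=-y\cdot\na_x+(\na U(x)-y)\cdot\na_y+\Delta_y .
\]
We measure the distance to equilibrium by the entropy
\[
\Ent(f)=\int f\ln f\,\dd\mu-\int f\,\dd\mu\,\ln\int f\,\dd\mu .
\]

The dissipation of entropy involves only $\na_yf_t$, so a log-Sobolev inequality for $\mu$ does not immediately give a rate of convergence. Villani \cite{Villani} obtained one for bounded $\na^2U$ by adding a twisted Fisher information to the entropy; see also Baudoin \cite{Bau}. More recently, Lu \cite{Lu} and Li and Lu \cite{LL} have used optimal transport instead, for potentials whose Hessian satisfies a suitable uniform lower bound. Hessians that may be unbounded both above and below were treated by Cattiaux, Guillin, Monmarch\'e and Zhang \cite{CGMZ}, under the following two conditions. Matrices are measured in operator norm.

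\begin{hyp}\label{HypB}
For some $\eta\geq0$, the constant $K:=\|U^{-2\eta}\na^2U\|_\infty=\|H^{-2\eta}\na^2U\|_\infty$ is finite.
\end{hyp}

\begin{hyp}\label{HypU}
For the same $\eta$ and some $\rho>0$, every smooth bounded function $g$ satisfies
\[
\Ent(g^2)\leq\rho\int\big(H^{-2\eta}|\na_xg|^2+|\na_yg|^2\big)\,\dd\mu .
\]
\end{hyp}

\noindent For instance, both hold with $\eta=\frac12-\frac1l$ if $U(x)=|x|^l$ at infinity and $l\geq2$, as shown in \cite{CGMZ}. The main theorem of that paper is the following.

\begin{thm}[{\cite[Theorem 1]{CGMZ}}]\label{ThmCGMZ}
Suppose that Assumptions \ref{HypB} and \ref{HypU} hold, and put $\lambda=(K+2)^2$ and $\kappa=\frac1{1300(\eta+d)^4}$. Every probability density $f$ satisfies, for $t\geq0$,
\[
\Ent(P_tf)\leq\exp\Big(-\frac{\kappa}{1+4\lambda\rho}\int_0^t(1-e^{-s})^2\,\dd s\Big)\Ent(f).
\]
\end{thm}

\noindent Our purpose is to give a simpler proof. It yields a stronger estimate.

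\begin{thm}\label{ThmMain}
Suppose that Assumptions \ref{HypB} and \ref{HypU} hold, and put
\[
N=\max\big(4,\ \sqrt K,\ 13\,\eta(\eta+d)\big).
\]
Every probability density $f$ satisfies, for $t\geq0$,
\begin{equation}\label{eqmain}
\Ent(P_tf)\leq\exp\Big(-\frac{\min(t,t^3)}{2+100N^2\rho}\Big)\Ent(f).
\end{equation}
\end{thm}

\noindent Theorem \ref{ThmCGMZ} follows at once. Indeed $\int_0^t(1-e^{-s})^2\dd s\leq\min(t,t^3)$, and $N\leq\frac{13}2(\eta+d)^2(K+2)$ gives
\[
2+100N^2\rho\ \leq\ 2+4225(\eta+d)^4\lambda\rho\ \leq\ \frac{1+4\lambda\rho}{\kappa}.
\]

The proof in \cite{CGMZ} twists the Fisher information by a matrix of multipliers depending on time and energy. It differentiates this functional with the help of a generalized $\Gamma_2$ inequality from \cite{Mon}, and then tunes the multipliers so that the resulting quadratic form can be controlled. Here no Fisher information is differentiated. We write $\na_xf_t(z)$ as an integral of $\na_yf$ over a past time window, of length proportional to $H(z)^{-\eta}$, apply the Cauchy--Schwarz inequality, and integrate in $t$ and $z$.

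Several ingredients come from earlier work. The formula for $\na_xf_t$ (Lemma \ref{LemFormula}) is equivalent, by It\^o's isometry, to a Bismut formula of Guillin and Wang \cite[Section 2]{GW}, which followed one of X.~Zhang \cite{Zhang}. The cubic test function is also that of \cite{GW}. For bounded $\na^2U$, a bound on the Fisher information by the dissipated entropy already follows from \cite[Section 3.1]{GW}. The use of powers of $H$ as weights, because the Hamiltonian flow preserves them, is taken from \cite{CGMZ}. Recovering coercivity by averaging in time is the principle behind \cite{AAMN,CLW,LL}. What we add is the treatment of an unbounded Hessian. The window depends on the point, and the Hessian stays attached to $\na_yf$ in the Cauchy--Schwarz inequality. As a result, four polynomial moments of $H$ suffice (Lemma \ref{LemWindow}), whereas the entropic gradient bounds of \cite{GW} require exponential moments.

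Section \ref{secproof} proves Theorem \ref{ThmMain}, apart from a truncation argument which is given in Section \ref{sectrunc}. Section \ref{secrem} shows that the dimension can be removed from the rate and that other entropies can be handled in the same way.

\section{Proof of Theorem \ref{ThmMain}.}\label{secproof}

Let $Z_s=(x_s,y_s)$ be the diffusion generated by $L$,
\[
\dd x_s=-y_s\,\dd s,\qquad \dd y_s=(\na U(x_s)-y_s)\,\dd s+\sqrt2\,\dd W_s ,
\]
so that $P_sf(z)=\E_zf(Z_s)$, and let $(P_s^*)$ be the Markov semigroup generated by $L^*$. Besides It\^o calculus, we use three classical facts. The two diffusions do not explode. They are in duality: $\int g\,P_sh\,\dd\mu=\int h\,P_s^*g\,\dd\mu$ for $g,h\geq0$. Finally, by H\"ormander's theorem, if $f$ is bounded then $f_t(z)$ is smooth on $\{t>0\}$ and solves $\partial_tf_t=Lf_t$.

It is enough to prove \eqref{eqmain} at times $T\in(0,2]$, since a longer time is a sum of times in $[1,2]$, where $\min(t,t^3)=t$. We may also assume that $f$ is Lipschitz, bounded, and bounded away from zero. Indeed, by truncation and mollification, a density of finite entropy is an $L^1(\mu)$ limit of such densities with converging entropies, and $f\mapsto\Ent(P_Tf)$ is lower semicontinuous in $L^1(\mu)$. From now on $f$ is of this kind, and we write
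\[
E(t)=\Ent(f_t),\qquad i_t=\frac{|\na_xf_t|^2}{f_t},\qquad j_t=\frac{|\na_yf_t|^2}{f_t}.
\]
The bounded martingale $M_s=f_{t-s}(Z_s)$, $0\leq s\leq t$, satisfies
\begin{equation}\label{eqmart}
\dd M_s=\sqrt2\,\na_yf_{t-s}(Z_s)\cdot\dd W_s .
\end{equation}
It\^o's formula for $M\ln M$, with $Z_0$ distributed according to $\mu$, gives the usual dissipation identity
\begin{equation}\label{eqdiss}
E(0)-E(t)=\int_0^t\!\!\int j_s\,\dd\mu\,\dd s .
\end{equation}

The first lemma recovers the position gradient from the velocity gradient.

\begin{lem}\label{LemFormula}
Let $0<r<t$ and $\phi(s)=1-3(s/r)^2+2(s/r)^3$. Then
\begin{equation}\label{eqformula}
\na_xf_t=\int_0^rP_s\Big[\big(\phi''(s)+\phi'(s)+\phi(s)\na^2U\big)\na_yf_{t-s}\Big]\,\dd s .
\end{equation}
\end{lem}

\begin{proof}
Put $u(s)=P_s\na_xf_{t-s}$ and $v(s)=P_s\na_yf_{t-s}$. The commutation relations $[L,\na_x]=-\na^2U\,\na_y$ and $[L,\na_y]=\na_x+\na_y$ give
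\begin{equation}\label{eqode}
u'(s)=-P_s\big(\na^2U\,\na_yf_{t-s}\big),\qquad v'=u+v .
\end{equation}
Hence $(\phi'v-\phi u)'=(\phi''+\phi')v-\phi u'$, which is the integrand in \eqref{eqformula}. Integrate over $[0,r]$, using $\phi(0)=1$ and $\phi'(0)=\phi(r)=\phi'(r)=0$.

This computation is rigorous for any smooth potential with bounded Hessian, confining or not. In that case the drift of $Z$ is Lipschitz, so $\na f_s$ is bounded for $0<s\leq t$ by Gronwall's lemma. The process $\na f_{t-s}(Z_s)$ and its drift are then bounded, and \eqref{eqode} is the expectation of It\^o's formula. Section \ref{sectrunc} extends \eqref{eqformula} to all potentials satisfying Assumption \ref{HypB}.
\end{proof}

Now fix $T\in(0,2]$, and define the length $\tau$ of the window by
\[
\tau=\delta H^{-\eta},\qquad\text{where}\quad\delta=\frac{\min(T,1)}N .
\]
Since $H\geq1$, $N\geq4$ and $N^2\geq K$, we have
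\begin{equation}\label{eqtau}
\tau\leq\delta\leq\tfrac14\min(T,1)\qquad\text{and}\qquad|\na^2U|\leq\tau^{-2}.
\end{equation}
The second lemma says that, up to a factor $6$, one may compute as if $\tau$ were constant along trajectories.

\begin{lem}\label{LemWindow}
For $k=-1$ and $k=3$,
\[
\int_0^\delta P_s^*\big(\tau^k\1_{s\leq\tau}\big)\,\dd s\leq6\,\tau^{k+1}.
\]
\end{lem}

\begin{proof}
For a smooth function $g$ of the energy,
\begin{equation}\label{eqLH}
Lg(H)=L^*g(H)=(d-|y|^2)\,g'(H)+|y|^2g''(H).
\end{equation}
From $H\geq1+\frac12|y|^2$ we get $\big|d-|y|^2\big|\leq2dH$ and $|y|^2\leq\frac12H^2$. So for $|p|\leq5\eta$,
\begin{equation}\label{eqpower}
L^*H^p\leq\Big(2d|p|+\tfrac12|p|(|p|+1)\Big)H^p\leq NH^p .
\end{equation}
By It\^o's formula and Fatou's lemma, $P_s^*H^p\leq e^{Ns}H^p$. As $N\delta\leq1$, it follows that $P_s^*\tau^l\leq3\tau^l$ for $|l|\leq5$ and $s\leq\delta$. Bounding $\1_{s\leq\tau}$ either by $1$ or by $\tau^2/s^2$, we obtain
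\[
P_s^*\big(\tau^k\1_{s\leq\tau}\big)\leq3\tau^k\min\big(1,\tau^2/s^2\big),
\]
and the integral of this minimum over $s>0$ is $2\tau$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
Let $r\leq\delta<t$. On $[0,r]$ we have $0\leq\phi\leq1$, and $\phi''+\phi'$ increases from $-6r^{-2}$ to $6r^{-2}$. By Lemma \ref{LemFormula} and \eqref{eqtau},
\[
|\na_xf_t|\leq\int_0^rP_s\Big[(6r^{-2}+\tau^{-2})\sqrt{j_{t-s}}\,\sqrt{f_{t-s}}\Big]\,\dd s .
\]
Apply the Cauchy--Schwarz inequality for the measure $\dd s\,P_s(z,\cdot)$. Since $\int_0^rP_sf_{t-s}\,\dd s=rf_t$ and $(6a+b)^2\leq42a^2+7b^2$, we find
\begin{equation}\label{eqCS}
r^2\,i_t\leq\int_0^r\Big(42\,r^{-1}P_sj_{t-s}+7\,r^3P_s(\tau^{-4}j_{t-s})\Big)\,\dd s .
\end{equation}

This holds at every point $z$ for every $r\in(0,\delta]$, so at $z$ we may choose $r=\tau(z)$. Integrate over $t\in(\delta,T)$ and with respect to $\mu$, and put $J=\int_0^Tj_t\,\dd t$. By duality and Lemma \ref{LemWindow},
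\begin{align*}
\int_\delta^T\!\!\int\tau^2\,i_t\,\dd\mu\,\dd t
&\leq\int_0^\delta\!\!\int\1_{s\leq\tau}\Big(42\,\tau^{-1}P_sJ+7\,\tau^3P_s(\tau^{-4}J)\Big)\,\dd\mu\,\dd s\\
&=\int J\int_0^\delta\Big(42\,P_s^*(\tau^{-1}\1_{s\leq\tau})+7\,\tau^{-4}P_s^*(\tau^3\1_{s\leq\tau})\Big)\,\dd s\,\dd\mu\\
&\leq294\int J\,\dd\mu .
\end{align*}

By \eqref{eqdiss}, $\int J\,\dd\mu=E(0)-E(T)$ and $E$ is nonincreasing. Assumption \ref{HypU}, applied to $g=\sqrt{f_t}$, therefore gives
\[
\frac{3T}4\,E(T)\leq\int_\delta^TE(t)\,\dd t
\leq\frac\rho4\int_\delta^T\!\!\int\Big(\frac{\tau^2}{\delta^2}\,i_t+j_t\Big)\dd\mu\,\dd t
\leq\frac{75\rho}{\delta^2}\big(E(0)-E(T)\big).
\]
With $m=\min(T,T^3)\leq2$, this reads $mE(T)\leq100N^2\rho\,(E(0)-E(T))$. Hence
\[
E(T)\leq\Big(1-\frac m{m+100N^2\rho}\Big)E(0)\leq\exp\Big(-\frac m{2+100N^2\rho}\Big)E(0).\qedhere
\]
\end{proof}

\section{The derivative formula with an unbounded Hessian.}\label{sectrunc}

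We complete the proof of Lemma \ref{LemFormula} by truncating the potential. Throughout, $r$ and $t$ are fixed, and $C$ denotes constants independent of $n$ and of the starting point $z$.

Assumption \ref{HypB} controls the gradient, by the classical argument for Glaeser's inequality. Move from $x$ along the straight line with direction $-\na U(x)$. As long as $U$ decreases, its second derivative is at most $c=KU(x)^{2\eta}$, so $U$ drops by at least $|\na U(x)|^2/(2c)$. Since $U\geq0$, this forces $|\na U|^2\leq2KU^{2\eta+1}$.

Take a smooth $\chi$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$, and put $U_n=\int_0^U\chi(a-n)\,\dd a$ for $n\geq1$. Then $U_n=U$ on $\{U\leq n\}$, and
\[
|\na^2U_n|=\big|\chi(U-n)\na^2U+\chi'(U-n)\na U\otimes\na U\big|\leq Cn^{2\eta+1}.
\]
So \eqref{eqformula} holds for $U_n$. We mark by a superscript $n$ the objects built from $U_n$, with the same $f$, the same starting point and the same Brownian motion.

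Let $S=\sup_{s\leq t}H(Z_s)$. On the event $\{S<n\}$, the processes $Z^n$ and $Z$ agree up to time $t$. By \eqref{eqLH}, $Le^H=d\,e^H$, so $e^{H(Z_s)-sd}$ is a positive supermartingale and
\begin{equation}\label{eqtail}
\PP_z(S\geq a)\leq e^{H(z)+td-a}\qquad\text{for all }a>0.
\end{equation}
The right-hand side of \eqref{eqformula} equals $\E_z\int_0^rA_sB_s\,\dd s$, where
\[
A_s=\phi''(s)+\phi'(s)+\phi(s)\na^2U(x_s),\qquad B_s=\na_yf_{t-s}(Z_s).
\]
The first factor satisfies $|A_s|\leq CS^{2\eta}$ and $|A_s^n-A_s|\leq CS^{2\eta+1}\1_{S\geq n}$. For the second, \eqref{eqmart} and It\^o's isometry give $2\,\E_z\int_0^t|B_s|^2\dd s\leq\|f\|_\infty^2$ and
\[
2\,\E_z\int_0^t|B_s^n-B_s|^2\,\dd s=\operatorname{Var}_z\big(f(Z_t^n)-f(Z_t)\big)\leq\|f\|_\infty^2\,\PP_z(S\geq n).
\]
By \eqref{eqtail}, $A^n\to A$ and $B^n\to B$ in $L^2(\dd s\otimes\PP_z)$, locally uniformly in $z$. Thus $\na_xf_t^n$ converges locally uniformly to the right-hand side of \eqref{eqformula}. Since $|f_t^n-f_t|(z)\leq\|f\|_\infty\PP_z(S\geq n)\to0$, this limit is $\na_xf_t$. \qed

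\section{Two further remarks.}\label{secrem}

Neither remark is needed for Theorems \ref{ThmCGMZ} and \ref{ThmMain}.

\begin{rmq}[A dimension-free rate]
Theorem \ref{ThmMain} remains true with
\[
N=\max\big(4,\ \sqrt K,\ 13\,\eta(\eta+1)\big).
\]
Only Lemma \ref{LemWindow} has to be checked. The case $k=3$ uses \eqref{eqpower} only for $p\leq0$. The term $d\,g'(H)$ in \eqref{eqLH} is then nonpositive, so $2d|p|$ can be replaced by $2|p|$.

For $k=-1$, put $\sigma=s/\tau$. By \eqref{eqLH},
\begin{align*}
L^*e^{-\sigma}&=e^{-\sigma}\Big(\eta\sigma\,\frac{|y|^2-d}H+(\eta\sigma-\eta^2\sigma+\eta^2\sigma^2)\frac{|y|^2}{H^2}\Big)\\
&\leq2\eta+\tfrac12(\eta+\eta^2)\leq N ,
\end{align*}
while $\partial_se^{-\sigma}=-\tau^{-1}e^{-\sigma}$. It\^o's formula, after localization, yields
\[
\int_0^\delta P_s^*\big(\tau^{-1}e^{-s/\tau}\big)\,\dd s\leq1+N\delta\leq2 .
\]
We conclude because $\1_{s\leq\tau}\leq3e^{-s/\tau}$.
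\end{rmq}

\begin{rmq}[Other entropies]
As in \cite{CGMZ}, consider a smooth $\Psi$ on $(0,\infty)$ with $\Psi(1)=0$, such that $\psi=\Psi''$ is positive and $1/\psi$ is concave. Redefine
\[
E(t)=\int\Psi(f_t)\,\dd\mu,\qquad i_t=\psi(f_t)|\na_xf_t|^2,\qquad j_t=\psi(f_t)|\na_yf_t|^2 .
\]
Then \eqref{eqdiss} still holds. So does \eqref{eqCS}, with Jensen's inequality $P_s\big(1/\psi(f_{t-s})\big)\leq1/\psi(f_t)$ in place of $P_sf_{t-s}=f_t$. Suppose that Assumption \ref{HypU} is replaced by
\[
\int\Psi(h)\,\dd\mu\leq\frac\rho4\int\psi(h)\big(H^{-2\eta}|\na_xh|^2+|\na_yh|^2\big)\,\dd\mu
\]
for smooth bounded positive densities $h$. The rest of the proof is unchanged, and $\int\Psi(P_tf)\,\dd\mu$ decays as in \eqref{eqmain} for every density $f$ that is bounded and bounded away from zero.
\end{rmq}

\end{document}
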